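\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem*{hypN}{\sc Hypothesis (N)}
\newtheorem*{hypM}{\sc Hypothesis (M)}
\newtheorem*{hypR}{\sc Hypothesis (R)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\w{\omega}
\def\uhat{\hat u}
\def\kD{\mathfrak D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\Xtil{\widetilde X}
\def\Xhat{\widehat X}
\def\Phat{\widehat P}
\def\Ehat{\widehat E}
\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the quenched CLT for RWRE]
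{A short proof of the almost sure functional central limit theorem
for non-nestling random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rassoul-Agha and Sepp\"al\"ainen proved a quenched invariance principle
for non-nestling random walk in an i.i.d.\ environment in dimension
$d\ge2$, with unbounded steps and without ellipticity. We give a short,
self-contained proof, which also dispenses with one of their assumptions.
The new ingredient is that the transversal separation of two walks in a
common environment stays within a constant of a martingale. By convexity,
the expected number of meetings on the first $n$ levels is then
$O(\sqrt n\,)$.
\end{abstract}

\maketitle

\section{Introduction and main result}

We give a new proof of the quenched functional central limit theorem (CLT)
of \cite{RS07} for random walk in random environment on $\Z^d$, $d\ge2$.
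The model is the following. Let $\mathcal P$ be the set of probability
vectors on $\Z^d$. An environment is a point $\w=(\w_x)_{x\in\Z^d}$ of
$\Omega=\mathcal P^{\Z^d}$, and under the probability measure $\P$ the
vectors $\w_x=(\w_{x,z})_{z\in\Z^d}$ are i.i.d. The {\sl quenched} law
$P^\w_x$ is that of the Markov chain $(X_n)_{n\ge0}$ with $X_0=x$ and
transition probabilities $\pi_{y,z}(\w)=\w_{y,z-y}$. The {\sl averaged}
law $P_x=\P(d\w)P_x^\w$ governs the environment and the walk together.
Expectations are written $\E$, $E^\w_x$ and $E_x$.

There are three assumptions: a uniform drift, a uniform exponential
moment, and some regularity.

\begin{hypN}
For some $\uhat\in\Z^d$ and $\delta>0$,
\[\sum_z z\cdot\uhat\,\pi_{0,z}\ge\delta\qquad\P\text{-a.s.}\]
\end{hypN}

\begin{hypM}
For some $s_0>0$ and $M>0$,
\[\sum_z e^{s_0|z|}\pi_{0,z}\le e^{s_0M}\qquad\P\text{-a.s.}\]
\end{hypM}

\begin{hypR}
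No line through the origin contains the set $\cJ=\{z:\E\pi_{0,z}>0\}$, and
\[\P\{\pi_{0,0}+\pi_{0,z}<1\text{ for all }z\ne0\}>0.\]
\end{hypR}

In \cite{RS07}, Hypothesis (R) also requires that
$\sum_{z\cdot\uhat=1}\pi_{0,z}$ be bounded away from zero. We do not need
this.

Under (N) and (M), $X_n/n$ converges $P_0$-a.s.\ to a constant $v$ with
$v\cdot\uhat>0$ (Proposition \ref{averaged}). Put
\[B_n(t)=\frac{X_{[nt]}-[nt]v}{\sqrt n},\qquad t\ge0.\]

\begin{theorem}\label{main}
Let $d\ge2$ and let the i.i.d.\ environment satisfy {\rm(N)}, {\rm(M)} and
{\rm(R)}. There is a nonrandom matrix $\kD$ such that, for $\P$-almost
every $\w$, the law of $B_n$ under $P_0^\w$ converges weakly on
$D_{\R^d}[0,\infty)$ to the law of Brownian motion with diffusion matrix
$\kD$. Moreover, $u^t\kD u=0$ if and only if $u$ is orthogonal to the
span of $\{x-y:x,y\in\cJ\}$.
\end{theorem}

Earlier proofs of results of this kind, like ours, count the intersections
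of two independent walks in one environment. We compare the approaches.

(i) Rassoul-Agha and Sepp\"al\"ainen \cite{RS07,RS09} construct an ergodic
invariant measure for the environment seen from the walk and apply a limit
theorem for additive functionals of Markov chains. To count intersections
they build joint regeneration times for the two walks, couple the resulting
Markov chain with a symmetric random walk, and estimate its Green function.

(ii) Bolthausen and Sznitman \cite{BS} deduce the quenched CLT from the
averaged one by bounding variances of quenched expectations. Berger and
Zeitouni \cite{BZ} carried this out in all dimensions $d\ge2$ for
uniformly elliptic nearest-neighbor walks with enough moments on the
regeneration times. In low dimensions their intersection bound rests on a
lower bound for the probability that walks in independent environments
stay apart for a long time; see also \cite{Pe}. Bouchet, Sabot and dos
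Santos \cite{BSS} treat bounded steps under (R) and Sznitman's condition
$(T)_\gamma$, combining the variance method with the joint regenerations
of (i). Scali \cite{Sc} obtains nearly optimal variance bounds under
$(T)_\gamma$. The works \cite{RS09,BZ,BSS,Sc} also cover nestling walks,
which we do not consider.

(iii) We use the variance method of (ii) but count intersections
differently. Observe a walk when it first enters the half-space
$\{x\cdot\uhat\ge\ell\}$ and project its position along $v$. As a process
in $\ell$, this is within a constant of a martingale. One filtration
serves for both walks, so the same holds for their difference, however the
walks interact. The mean of a suitable convex function of this martingale
grows by a fixed amount with each meeting, and it is $O(\sqrt n\,)$ at
$\ell=n$. No joint regeneration, comparison with independent environments,
or fluctuation theory of random walks is needed.

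The argument in (iii) occupies Section \ref{intersect} and replaces
Section 7 and the Appendix of \cite{RS07}. To our knowledge it is new,
though its tools are classical. Producing a martingale by conditioning on
the past goes back to Gordin \cite{Go}. Measuring the time spent near zero
by a convex function is the idea of Tanaka's formula, and a discrete
Tanaka formula is used for two walks in a space-time i.i.d.\ environment
in \cite{HDCC}. Sections \ref{prelim}--\ref{reduction} are streamlined
versions of known arguments, credited where they appear. Only textbook
facts about martingales and weak convergence are used without proof.

\section{Preliminaries and outline}\label{prelim}

We shrink $\mathcal P$ to the set of vectors that satisfy the inequalities
in (N) and (M). Quenched estimates then hold for every $\w$. Constants
$0<c,C<\infty$ may change from line to line and never depend on $\w$. We
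write $X_{0,n}=(X_0,\dots,X_n)$, and $\theta^n$ is the shift on paths.

The {\sl level} of $x\in\Z^d$ is the integer $x\cdot\uhat$. A time $n\ge0$
is a {\sl ladder time} if $X_k\cdot\uhat<X_n\cdot\uhat$ for all $k<n$. A
ladder time $n$ is a {\sl regeneration time} if also
$X_k\cdot\uhat\ge X_n\cdot\uhat$ for all $k>n$. For $\ell\in\Z$ define
\begin{align*}
\beta&=\inf\{n\ge0:X_n\cdot\uhat<X_0\cdot\uhat\},\\
\gamma_\ell&=\inf\{n\ge0:X_n\cdot\uhat\ge\ell\},\\
\sigma_\ell&=\inf\{n\ge0:X_n\cdot\uhat\ge\ell
 \text{ and $n$ is a regeneration time}\},\\
\cF_\ell&=\sigma\{\w_x:x\cdot\uhat<\ell\}.
\end{align*}
Then $\gamma_\ell$ is a ladder time and
$\gamma_\ell\le\sigma_\ell\le\sigma_{\ell+1}$. For a walk started at $0$,
$\tau=\sigma_1$ is the first positive regeneration time.

Call a step $a$ {\sl upward} if $a\cdot\uhat>0$. Call two steps $a,b$,
possibly equal, {\sl compatible} if $\E[\pi_{0,a}\pi_{0,b}]>0$. The next
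two facts take the place of ellipticity. The first follows from (N) and
the second from independence across sites.
\begin{enumerate}
\item[(C1)] Every step in $\cJ$ is compatible with some upward step.
\item[(C2)] Take one or two finite paths. Suppose that at each site the
steps they take out of that site all belong to one compatible pair. Then
the product of their quenched probabilities has positive mean.
\end{enumerate}

The passage from the averaged to the quenched CLT is a variant of
\cite[Lemma 4.1]{BS}. Let $\cL$ be the class of bounded Borel functions
$F$ on $D_{\R^d}[0,1]$ such that $|F(w)-F(w')|\le\sup_t|w(t)-w'(t)|$.

\begin{lemma}\label{criterion}
Suppose that under $P_0$ the process $B_n$ converges weakly on
$D_{\R^d}[0,1]$ to a Brownian motion $B$, and that
\begin{equation}\label{varbound}
\Var\bigl(E_0^\w F(B_n)\bigr)=O(n^{-1/2}\log^2n)
\qquad\text{for each }F\in\cL.
\end{equation}
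Then for $\P$-a.e.\ $\w$, $B_n\Rightarrow B$ on $D_{\R^d}[0,\infty)$ under
$P_0^\w$.
\end{lemma}

\begin{proof}
The variances are summable along $n=j^3$, so
$E_0^\w F(B_{j^3})\to EF(B)$ a.s.\ for each $F\in\cL$. The Skorohod metric
is separable and is dominated by the uniform one. Hence the functions
$F_{U,k}=\dist(\cdot,U^c)\wedge k^{-1}$, where $k\ge1$ and $U$ is a finite
union of sets from a countable base, form a countable subset of $\cL$.
Since $kF_{U,k}\uparrow\one_U$, the portmanteau theorem shows that for
a.e.\ $\w$, $B_{j^3}\Rightarrow B$ on $D_{\R^d}[0,1]$ under $P_0^\w$.

Fix such an $\w$ and $T>0$. Let $m=m(n)$ be the least cube with $m\ge nT$.
Then $m/n\to T$ and
\[B_n(t)=\sqrt{m/n}\;B_m(tn/m),\qquad 0\le t\le T.\]
As $B$ is continuous, Skorohod's representation gives copies of $B_m$ that
converge uniformly on $[0,1]$. Therefore $B_n$ converges weakly on
$D_{\R^d}[0,T]$ to $\sqrt T B(\cdot/T)$, which has the law of $B$.
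Convergence for every $T$ implies convergence on $D_{\R^d}[0,\infty)$
\cite[Section 16]{Bi}.
\end{proof}

The rest of the paper checks the hypotheses of Lemma \ref{criterion}.

\smallskip
(i) Section \ref{basic} proves the averaged CLT and describes $\kD$.

(ii) Section \ref{reduction} bounds the variance in \eqref{varbound} by
$Cn^{-1}\log^2n$ times the expected number of common ladder points of two
walks.

(iii) Section \ref{intersect} shows that this number is $O(\sqrt n\,)$.
Hypothesis (R) is used only there.

\section{Basic estimates and the averaged limit}\label{basic}

The regeneration structure is due to Sznitman and Zerner \cite{SZ} and the
averaged CLT to Sznitman \cite{Sz}. We include proofs because our steps are
unbounded and need not be elliptic.

By (M) and the Markov property,
\begin{equation}\label{steps}
P_0^\w\Bigl\{\,\sum_{k=1}^n|X_k-X_{k-1}|\ge r\Bigr\}\le e^{s_0(Mn-r)}.
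\end{equation}
By (N), (M) and the inequality $e^{-t}\le1-t+t^2e^{|t|}$, we can fix a
small $s>0$ such that
\[\sum_ze^{-sz\cdot\uhat}\pi_{0,z}\le1-s\delta+Cs^2\le e^{-c}.\]
Thus $\exp(cn-sX_n\cdot\uhat)$ is a positive supermartingale under
$P_x^\w$. It follows that $X_n\cdot\uhat\to\infty$ a.s.\ and, since levels
are integers, that
\begin{equation}\label{drift}
P_0^\w\{\beta<\infty\}\le e^{-s},\qquad
P_0^\w\{X_j\cdot\uhat\le X_i\cdot\uhat\}\le e^{-c(j-i)}\quad(i\le j).
\end{equation}

The {\sl size} of a piece of path is its duration plus its length. The size
of the piece between $\gamma_\ell$ and $\sigma_{\ell+1}$ is
\[L_\ell=\sum_{\gamma_\ell<k\le\sigma_{\ell+1}}
\bigl(1+|X_k-X_{k-1}|\bigr).\]

\begin{lemma}\label{tail}
For all $\w$, $\ell\in\Z$ and $r\ge0$,
\[P_0^\w\{L_\ell\ge r\mid X_{0,\gamma_\ell}\}\le Ce^{-cr}.\]
\end{lemma}

\begin{proof}
A positive regeneration time of the path restarted at $\gamma_\ell$ gives
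a regeneration time of the whole path on a level $\ge\ell+1$. By the strong
Markov property and translation, it is enough to treat $\ell=0$.

Let $\rho$ be the first ladder time after $\beta$. Almost surely
$\rho<\infty$ exactly when $\beta<\infty$. If $n<\rho<\infty$, then either
$n/2<\beta<\infty$, or $X_n\cdot\uhat\le X_i\cdot\uhat$ for some
$i\le n/2$. So \eqref{drift} gives $P_0^\w\{n<\rho<\infty\}\le Ce^{-cn}$.
Consequently, for small $\alpha>0$ and all $\w$,
\[E_0^\w[e^{\alpha\rho};\,\rho<\infty]\le e^{-s}+C\alpha=:q<1.\]
By \eqref{drift} we may also assume $E_0^\w e^{\alpha\gamma_1}\le C$.

Put $S_0=\gamma_1$ and $S_{k+1}=S_k+\rho\circ\theta^{S_k}$. The strong
Markov property gives $E_0^\w[e^{\alpha S_k};\,S_k<\infty]\le Cq^k$. The
finite $S_k$ are positive ladder times, and the last of them is a
regeneration time. Summing over $k$ yields $E_0^\w e^{\alpha\tau}\le C$.
Finally, by \eqref{steps},
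\[P_0^\w\{L_0>(M+2)n\}\le P_0^\w\{\tau>n\}+e^{-s_0n}\le Ce^{-cn}.\qedhere\]
\end{proof}

Let $\Phat=P_0(\,\cdot\mid\beta=\infty)$, with expectation $\Ehat$. By
\eqref{drift}, $\Phat\le CP_0$. Define
\[\cH_\ell=\cF_\ell\vee\sigma(X_{0,\sigma_\ell}),\qquad
\Xhat^\ell_k=X_{\sigma_\ell+k}-X_{\sigma_\ell}\quad(k\ge0).\]
If $m$ is a regeneration time, then $X_{0,m}$ determines which earlier
times are regeneration times. In particular $(\cH_\ell)$ is a filtration.

\begin{lemma}\label{renewal}
Under $P_0$, the path $\Xhat^\ell$ has law $\Phat$ and is independent of
$\cH_\ell$.
\end{lemma}

\begin{proof}
Let $x_{0,m}$ be a path from $0$ for which $m$ is a ladder time. Let
$G\in\cF_{x_m\cdot\uhat}$ and let $A$ be a measurable set of paths. The
quenched probability of following $x_{0,m}$ depends only on sites below
the level of $x_m$. A walk from $x_m$ with $\beta=\infty$ uses only the
remaining sites. Hence
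\begin{equation}\label{factor}
\begin{split}
&P_0\{G,\;X_{0,m}=x_{0,m},\;\beta\circ\theta^m=\infty,\;
X_{m+\cdot}-x_m\in A\}\\
&\qquad=P_0\{G,\;X_{0,m}=x_{0,m}\}\,P_0\{\beta=\infty\}\,\Phat(A).
\end{split}
\end{equation}
If $x_{0,m}$ is a possible value of $X_{0,\sigma_\ell}$, then
$\cF_\ell\subset\cF_{x_m\cdot\uhat}$ and
\[\{X_{0,\sigma_\ell}=x_{0,m}\}
=\{X_{0,m}=x_{0,m},\;\beta\circ\theta^m=\infty\}.\]
So the lemma follows from \eqref{factor}.
\end{proof}

By Lemma \ref{tail} we can define
\begin{equation}\label{vD}
v=\frac{\Ehat X_\tau}{\Ehat\tau},\qquad
\kD=\frac{\Ehat\bigl[(X_\tau-\tau v)(X_\tau-\tau v)^t\bigr]}{\Ehat\tau}.
\end{equation}
Since $X_\tau\cdot\uhat\ge1$, we have $v\cdot\uhat>0$.

\begin{proposition}\label{averaged}
Under $P_0$, $X_n/n\to v$ a.s.\ and $B_n$ converges weakly on
$D_{\R^d}[0,1]$ to Brownian motion with diffusion matrix $\kD$. Moreover,
$u^t\kD u=0$ if and only if $z\mapsto u\cdot z$ is constant on $\cJ$.
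\end{proposition}

\begin{proof}
Cut the path at $\tau_0=0$ and at its positive regeneration times
$\tau_1<\tau_2<\cdots$. Since $\{\beta=\infty\}\in\cH_1$, Lemma
\ref{renewal} with $\ell=1$ holds under $\Phat$ as well as under $P_0$.
By iteration, the pieces, translated to start at $0$, are i.i.d.\ under
$\Phat$. Under $P_0$ the pieces after the first have this same joint law.
By Lemma \ref{tail}, the largest size among the first $n+1$ pieces is
a.s.\ $O(\log n)$.

Let $k(n)=\max\{k:\tau_k\le n\}$. The strong law gives $X_n/n\to v$, and
$k([nt])/n\to t/\Ehat\tau$ uniformly on $[0,1]$. Apart from its first
step, $W_k=X_{\tau_k}-\tau_kv$ is a centered random walk with step
covariance $(\Ehat\tau)\kD$. Also, a.s.,
\[\sup_{t\le1}\bigl|B_n(t)-n^{-1/2}W_{k([nt])}\bigr|=O(n^{-1/2}\log n).\]
Donsker's theorem now gives the weak convergence.

If $u\cdot z=\lambda$ for all $z\in\cJ$, then $u\cdot X_\tau=\lambda\tau$.
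Hence $u\cdot v=\lambda$ and $u^t\kD u=0$. For the converse we test on
explicit paths, as in \cite[Section 2]{RS07}. If $u^t\kD u=0$, then
$\Phat$-a.s.\ $u\cdot(X_n-nv)=0$ at every regeneration time $n$. Given
$z\in\cJ$, choose a compatible upward step $a$ by (C1), and let
$m=|z\cdot\uhat|+1$. Consider the path with the single step $a$, and the
path with $m$ steps $a$, one step $z$, and $m$ more steps $a$. Each stays
on levels $\ge0$ and ends at a ladder time. By (C2) and \eqref{factor},
with positive $\Phat$-probability the walk follows it and regenerates at
its end. The first path gives $u\cdot(a-v)=0$, and the second then gives
$u\cdot(z-v)=0$.
\end{proof}

\section{Reduction to common ladder points}\label{reduction}

Define
\[g_n(x)=P_0^\w\{X_k=x\text{ for some ladder time }k\le n\}.\]
Then $\sum_x\E[g_n(x)^2]$ is the expected number of ladder points shared,
up to time $n$, by two independent walks in one environment.

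\begin{proposition}\label{variance}
For $F\in\cL$ and $n\ge2$,
\[\Var\bigl(E_0^\w F(B_n)\bigr)
\le\frac{C\log^2n}{n}\sum_x\E[g_n(x)^2].\]
\end{proposition}

We reveal the environment in order of level, as in \cite{BS,RS07}. The
influence of a site is removed by cutting out a piece of the path, as in
\cite[Section 4]{BSS}, which builds on \cite[Section 4]{BZ}.

\begin{proof}
Write $F(B_n)=\Phi(X)$ and $f(\w)=E_0^\w\Phi(X)$. For any two paths,
\begin{equation}\label{lip}
|\Phi(X)-\Phi(X')|\le n^{-1/2}\max_{k\le n}|X_k-X'_k|.
\end{equation}

{\bf Step 1: martingale differences.} For each $z\in\Z^d$ let $f_z$ be a
bounded function of $\w$ that does not depend on $\w_z$. We claim that
\begin{equation}\label{efron}
\Var f\le\sum_z\E[r_z^2],\qquad\text{where }
r_z=\E[f-f_z\mid\cF_{z\cdot\uhat+1}].
\end{equation}
List a finite set of sites as $z_1,\dots,z_m$ in order of nondecreasing
level, and let $\cA_j=\sigma(\w_{z_1},\dots,\w_{z_j})$. For $z=z_j$ we
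have $\cA_j\subset\cF_{z\cdot\uhat+1}$, and
$\E[f_z\mid\cA_j]=\E[f_z\mid\cA_{j-1}]$ by independence. Thus
\[\E[f\mid\cA_j]-\E[f\mid\cA_{j-1}]
=\E[r_z\mid\cA_j]-\E[r_z\mid\cA_{j-1}].\]
The right side is an orthogonal projection of $r_z$, so its second moment
is at most $\E[r_z^2]$. Sum over $j$ and let the finite set increase to
$\Z^d$ to obtain \eqref{efron}.

\smallskip
{\bf Step 2: the choice of $f_z$.} Fix $z$ and abbreviate
$\ell=z\cdot\uhat$, $\sigma=\sigma_{\ell+1}$ and $\Xhat=\Xhat^{\ell+1}$.
Let $H=\inf\{k\ge0:X_k=z\}$. If $H=\infty$, put $X'=X$. If $H<\infty$,
then $\gamma_\ell\le H<\sigma$, and we delete the steps between $H$ and
$\sigma$:
\[X'_k=X_k\quad(k\le H),\qquad X'_k=z+\Xhat_{k-H}\quad(k\ge H).\]
For a finite path, let $\Psi$ be the mean of $\Phi$ when the path is
continued with increments drawn from $\Phat$. For an infinite path, let
$\Psi=\Phi$. Define
\[f_z(\w)=E_0^\w\Psi(X_{0,H}).\]
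The walk stopped at $H$ never uses $\w_z$, so $f_z$ does not depend on
$\w_z$. The event $\{H<\infty\}$, and the path $X_{0,H}$ on this event,
are determined by $X_{0,\sigma}$. Hence by Lemma \ref{renewal},
$\Psi(X_{0,H})$ and $\Phi(X')$ have the same conditional mean given
$\cH_{\ell+1}$. Therefore
\[r_z=E_0[\Phi(X)-\Phi(X')\mid\cF_{\ell+1}].\]

\smallskip
{\bf Step 3: the cost of the deletion.} If $H\ge n$, then
$\Phi(X)=\Phi(X')$. Put $\Delta=1+\max_{1\le k\le n}|\Xhat_k-\Xhat_{k-1}|$.
For $H\le k\le n$ we have $X_k=X_{k\wedge\sigma}+\Xhat_{(k-\sigma)^+}$,
and so
\[|X_k-X'_k|\le|X_{k\wedge\sigma}-z|+(\sigma-H)\Delta\le L_\ell\Delta.\]
The variable $L_\ell\one\{H<n\}$ is $\cH_{\ell+1}$-measurable, while
$\Delta$ is independent of $\cH_{\ell+1}$. By (M) and $\Phat\le CP_0$ we
have $E_0e^{s_0\Delta}\le Cn$, so $E_0\Delta\le C\log n$. With \eqref{lip}
this gives
\[|r_z|\le\frac{C\log n}{\sqrt n}\,\E[h(z)\mid\cF_{\ell+1}],
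\qquad\text{where } h(z)=E_0^\w[L_\ell;\,H<n].\]
On $\{H<n\}$ we have $\gamma_\ell\le n$ and
$L_\ell\ge|z-X_{\gamma_\ell}|$. Condition on $X_{0,\gamma_\ell}$, apply
Lemma \ref{tail}, and recall that $\gamma_\ell$ is a ladder time:
\[h(z)\le C\sum_xP_0^\w\{\gamma_\ell\le n,\,X_{\gamma_\ell}=x\}\,
e^{-c|z-x|}\le C\sum_xg_n(x)e^{-c|z-x|}.\]
Convolution with a summable kernel is bounded on $\ell^2(\Z^d)$, so
\begin{equation}\label{young}
\sum_zh(z)^2\le C\sum_xg_n(x)^2.
\end{equation}
The proposition follows from \eqref{efron}, Jensen's inequality and
\eqref{young}.
\end{proof}

\section{Bound on common ladder points}\label{intersect}

It remains to prove the following estimate.

\begin{proposition}\label{meet}
$\sum_x\E[g_n(x)^2]\le C\sqrt n$ for all $n\ge1$.
\end{proposition}

Let $X$ and $\Xtil$ be walks from $0$ that are independent given $\w$. Let
$P_{0,0}$ be the law of $(\w,X,\Xtil)$, with expectation $E_{0,0}$.
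Quantities that belong to $\Xtil$ carry a tilde. Let
\[\Pi x=x-\frac{x\cdot\uhat}{v\cdot\uhat}\,v\]
be the projection along $v$ onto $\uhat^\perp$. For $\ell\ge0$ put
\[Y_\ell=\Pi\bigl(X_{\gamma_\ell}-\Xtil_{\tilde\gamma_\ell}\bigr),\qquad
\cG_\ell=\cF_\ell\vee
\sigma\bigl(X_{0,\gamma_\ell},\Xtil_{0,\tilde\gamma_\ell}\bigr).\]
The quenched laws of $X_{0,\gamma_\ell}$ and $\Xtil_{0,\tilde\gamma_\ell}$
are $\cF_\ell$-measurable. This has two consequences. First, the
environment on levels $\ge\ell$ is independent of $\cG_\ell$. Second, for
every integrable function $U$ of $(\w,X)$,
\begin{equation}\label{drop}
E_{0,0}[U\mid\cG_\ell]=E_0[U\mid\cF_\ell,X_{0,\gamma_\ell}],
\end{equation}
because integrating out $\Xtil$ turns a test function of
$\Xtil_{0,\tilde\gamma_\ell}$ into an $\cF_\ell$-measurable factor.

\begin{lemma}\label{mart}
There are a constant $r_0$ and an $\R^d$-valued $(\cG_\ell)$-martingale
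$(N_\ell)_{\ell\ge0}$ such that
\[|N_\ell-Y_\ell|\le r_0\ \text{ a.s.}\qquad\text{and}\qquad
E_{0,0}|N_\ell|^2\le C(\ell+1).\]
\end{lemma}

\begin{proof}
If $X_{\sigma_\ell}\cdot\uhat>\ell$, then $\sigma_{\ell+1}=\sigma_\ell$.
Otherwise $\sigma_{\ell+1}$ is the next regeneration time. In that case,
by Lemma \ref{renewal}, the conditional law of
$X_{\sigma_{\ell+1}}-X_{\sigma_\ell}$ given $\cH_\ell$ is the $\Phat$-law
of $X_\tau$. By \eqref{vD}, $\Ehat\,\Pi X_\tau=(\Ehat\tau)\Pi v=0$. So
$\Pi X_{\sigma_\ell}$ is an $(\cH_\ell)$-martingale. Its initial value and
its increments are bounded in $L^2$ by Lemma \ref{tail}, whence
$E_0|\Pi X_{\sigma_\ell}|^2\le C(\ell+1)$.

Set $V_\ell=E_{0,0}[\Pi X_{\sigma_\ell}\mid\cG_\ell]$, which obeys the
same second moment bound. Since
$\cF_\ell\vee\sigma(X_{0,\gamma_\ell})\subset\cH_\ell$, identity
\eqref{drop} gives
\[E_{0,0}[V_{\ell+1}-V_\ell\mid\cG_\ell]
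=E_0[\Pi X_{\sigma_{\ell+1}}-\Pi X_{\sigma_\ell}
\mid\cF_\ell,X_{0,\gamma_\ell}]=0.\]
By \eqref{drop} and Lemma \ref{tail},
\[|V_\ell-\Pi X_{\gamma_\ell}|
\le CE_0[L_\ell\mid\cF_\ell,X_{0,\gamma_\ell}]\le C.\]
By symmetry the same statements hold for $\Xtil$, with the same filtration
$(\cG_\ell)$. Take $N_\ell=V_\ell-\widetilde V_\ell$.
\end{proof}

Next we check that two walks that have met can separate.

\begin{lemma}\label{split}
For every $r$ there is an integer $K\ge1$ such that
\[P_{0,0}\{\gamma_K<\beta,\ \tilde\gamma_K<\tilde\beta,\ |Y_K|\ge r\}>0.\]
\end{lemma}

\begin{proof}
We construct two infinite paths from $0$ with bounded steps. They will
stay on levels $\ge0$, satisfy the condition in (C2), and go to infinity
within bounded distance of two rays $\R_+e$ and $\R_+e'$, where $e\ne e'$
and $e\cdot\uhat=e'\cdot\uhat=1$. This is enough. Indeed, their first
points on a level $\ge K$ are $Ke+O(1)$ and $Ke'+O(1)$, and
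$\Pi(e-e')=e-e'\ne0$. By (C2) the walks follow the paths up to these
points with positive probability, so any large $K$ will do.

\smallskip
{\bf Case 1:} some upward step $a$ is compatible with a step
$b\notin\R a$. Let $m=|b\cdot\uhat|+1$. One path repeats the step $a$. The
other repeats the block made of $m$ steps $a$ followed by one step $b$.
Their directions $a$ and $ma+b$ are upward and not collinear.

\smallskip
{\bf Case 2:} there is no such pair. By (N) and (R), with positive
probability $\w_0$ charges an upward step and a second nonzero step. So
there is a compatible pair $a,b$ with $a$ upward and $b\notin\{0,a\}$.
Necessarily $b=\lambda a$ with $\lambda\ne0,1$. By (R) there is a step
$z\in\cJ\setminus\R a$, and by (C1) it is compatible with an upward step
$a'$. Then $z\in\R a'$, so $a$ and $a'$ are linearly independent.

Put $\lambda_-=\min(1,\lambda)$, $\lambda_+=\max(1,\lambda)$ and
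$m=|b\cdot\uhat|+1$. Both paths begin with $m$ steps $a'$. One then takes
the step $\lambda_+a$ and repeats $a$ forever. The other takes the step
$\lambda_-a$ and repeats $a'$ forever. The choice of $m$ keeps both on
levels $\ge0$. In coordinates with respect to $(a,a')$, the sites visited
are
\[(0,i)\ \ (0\le i\le m),\qquad(\lambda_++i,m)\ \ (i\ge0),\qquad
(\lambda_-,m+i)\ \ (i\ge0).\]
They are all distinct, because $\lambda_+>0$ and $0\ne\lambda_-<\lambda_+$.
Thus two different steps are required only at the site $ma'$, and there
they are the compatible pair $a,b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meet}]
For $\ell\ge0$ consider the event
\[I_\ell=\{X_{\gamma_\ell}=\Xtil_{\tilde\gamma_\ell},\
X_{\gamma_\ell}\cdot\uhat=\ell\}\in\cG_\ell.\]
Apply Lemma \ref{split} with $r=2r_0+1$, and call the probability there
$p$. The quenched probability of the event in that lemma depends only on
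levels $\ge0$, and the environment on levels $\ge\ell$ is independent of
$\cG_\ell$. Restarting the walks at $\gamma_\ell$ and $\tilde\gamma_\ell$
therefore gives
\[P_{0,0}\{|Y_{\ell+K}|\ge2r_0+1\mid\cG_\ell\}\ge p\qquad\text{on }I_\ell.\]

Let $\varphi(y)=(|y|-r_0)^+$, a convex function on $\R^d$. We claim that
\begin{equation}\label{gain}
E_{0,0}[\varphi(N_{\ell+K})\mid\cG_\ell]\ge\varphi(N_\ell)+p\one_{I_\ell}.
\end{equation}
Off $I_\ell$ this is Jensen's inequality. On $I_\ell$ we have $Y_\ell=0$,
so $\varphi(N_\ell)=0$, while $|Y_{\ell+K}|\ge2r_0+1$ forces
$\varphi(N_{\ell+K})\ge1$. This proves \eqref{gain}.

Take expectations and sum over $0\le\ell\le m$. The sum telescopes, and
Lemma \ref{mart} gives
\begin{equation}\label{sqrt}
p\sum_{\ell=0}^mP_{0,0}(I_\ell)
\le\sum_{\ell=m+1}^{m+K}E_{0,0}|N_\ell|\le C\sqrt{m+1}.
\end{equation}

A ladder time at which the walk is on level $\ell$ must equal
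$\gamma_\ell$, and it can occur only for $\ell\ge0$. Hence $g_n$ vanishes
on negative levels, and for $\ell\ge0$
\[\sum_{x:\,x\cdot\uhat=\ell}\E[g_n(x)^2]\le P_{0,0}(I_\ell).\]
By \eqref{sqrt} with $m=[2M|\uhat|n]$, the sites with $|x|\le2Mn$
contribute at most $C\sqrt n$. For $|x|>2Mn$, \eqref{steps} gives
$g_n(x)\le e^{-s_0|x|/2}$, so these sites contribute at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{variance} and \ref{meet} give \eqref{varbound}.
Proposition \ref{averaged} gives the averaged CLT and the statement about
$\kD$. Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{remark}
In Section \ref{reduction} we have $L_\ell\ge1$ on $\{H<\infty\}$, so
$P_0^\w\{H<n\}\le h(z)$. Thus \eqref{young} and Proposition \ref{meet}
also bound the full number of intersections:
\[E_{0,0}\bigl|\{X_k:k<n\}\cap\{\Xtil_k:k<n\}\bigr|\le C\sqrt n.\]
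The bound stated in \cite{RS07} is $Cn^{1-\eta}$ for some $\eta>0$.
\end{remark}

\end{document}
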